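\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title[Aggregation without richness]{Aggregation of models, beliefs, and choices\\ without richness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An aggregation rule assigns an output to every finite ensemble of models. It is rational if the output of a union of two disjoint ensembles always lies on the segment between their outputs. The standard example is a ranked average: rank the models, keep the best ones in the ensemble, and average them with fixed weights. Hamze Bajgiran and Owhadi proved that there are no other rational rules, provided that every model is tied with two others and the three outputs form a triangle. We determine what happens with no such hypothesis. Every rational rule ranks the models into classes and consults only the best class present. On each class, either the rule is a weighted average or all its outputs lie on one line. We then find the weakest condition on single models and pairs that forces a rational rule to be a ranked average, and we show that an averaging axiom for three ensembles characterizes ranked averages with no side condition. Applications are given to belief formation on arbitrary algebras of events and to continuous average choice.
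\end{abstract}

\maketitle

\section{Introduction}

This paper studies rules that attach an outcome to each finite set of features, which may be models, signals, experts, or objects of choice. The rules are required to satisfy the \emph{weighted averaging axiom}: when two disjoint sets are merged, the new outcome is a convex combination of the two old ones.

\citet{HO} obtained two representation theorems for this axiom, extending the work of \citet{BGSS}. If the convex combination is always strict and the outcomes are not collinear, the rule is a weighted average. If the combination may be degenerate and the rule is \emph{strongly rich}, it is a weighted average of the features that are best in some weak order. We call such a rule a \emph{ranked average}.

Strong richness is restrictive. It requires every level of the order to contain three features with non-collinear outcomes. It therefore excludes any rule that selects the best feature in a strict ranking, and any rule with a level of one or two features. Our main result needs no richness condition:

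\emph{A rule satisfies the weighted averaging axiom if and only if the features can be ranked so that only the best features of a set affect its outcome, and so that on each level the rule is either a weighted average with fixed positive weights or a one-dimensional mean.}

Here a one-dimensional mean is any rule that satisfies the axiom and takes its values on a line. It was known that such means need not be weighted averages. The theorem says that they are the only source of exceptions, and that they cannot interact with anything outside their line. For instance, two of them on crossing lines can never share a feature in a nontrivial way.

We use this result to answer two further questions. First, strong richness is a condition on singletons and pairs. We identify the weakest condition of this kind under which the axiom forces a ranked average. When our condition fails, some rule with the same values on singletons and pairs satisfies the axiom and is not a ranked average. Second, we give a necessary and sufficient axiom for ranked averages. It is the version of weighted averaging for three sets instead of two.

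We do not give a formula for the one-dimensional means. We show that they satisfy no equation in general, that they encode monotone set functions freely, and that they cannot be described by weights even if the weights may depend on the outcome.

Section \ref{sec:model} states these results. Section \ref{sec:belief} extends them to beliefs conditional on arbitrary events. Section \ref{sec:choice} characterizes continuous average choice functions, and in doing so corrects a statement of \citet{HO}. Section \ref{sec:lit} discusses earlier work. The proofs are in the Appendix.

\section{Model aggregation}\label{sec:model}

Let $X$ be any nonempty set, $X^*$ the family of its nonempty finite subsets, and $H$ a real vector space. An \emph{aggregation rule} is a map $f:X^*\to H$. We abbreviate $f(\{x\})$ to $f(x)$ and call it the outcome of $x$. For $Y\subseteq X$, ``$f$ on $Y$'' means the restriction of $f$ to $Y^*$. The set $Y$ is \emph{flat} if the outcomes of its elements lie on a line, and \emph{constant} if they are all equal. Given a weak order $\succcurlyeq$ on $X$, the set of best elements of $A\in X^*$ is denoted by $M(A,\succcurlyeq)$.

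\begin{definition}
The rule $f$ satisfies the \textbf{\emph{weighted averaging}} axiom if, for all disjoint $A,B\in X^*$, there is $\lambda\in[0,1]$ with
\begin{equation}\label{eq:wa}
f(A\cup B)=\lambda f(A)+(1-\lambda)f(B).
\end{equation}
It satisfies the \textbf{\emph{strict}} axiom if $\lambda$ can always be taken in $(0,1)$.
\end{definition}

\begin{definition}
The rule $f$ is a \textbf{\emph{ranked average}} if there are a weak order $\succcurlyeq$ on $X$ and a function $w:X\to\R_{++}$ such that
\begin{equation}\label{eq:ra}
f(A)=\frac{\sum_{x\in M(A,\succcurlyeq)}w(x)f(x)}{\sum_{x\in M(A,\succcurlyeq)}w(x)}\qquad(A\in X^*).
\end{equation}
It is a \textbf{\emph{weighted average}} if $\succcurlyeq$ can be taken to have a single class.
\end{definition}

In the terminology of \citet{HO}, $f$ is \emph{rich} if its range is not contained in a line. It is \emph{strongly rich} if for every $x$ there are $y,z$ such that $f(x),f(y),f(z)$ are not collinear, $f(\{x,y\})\notin\{f(x),f(y)\}$, and $f(\{x,z\})\notin\{f(x),f(z)\}$. Their Theorem 2 gives \eqref{eq:ra} under weighted averaging and strong richness. Richness alone does not suffice.

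\begin{example}\label{ex:median}
Let $x,y,z,u$ have outcomes $(0,0),(1,0),(3,0),(0,1)$. Ignore $u$ unless it is alone. Aggregate a pair from $\{x,y,z\}$ by its midpoint and the triple by its median $(1,0)$. This rule is rich and satisfies \eqref{eq:wa}. It is not a ranked average, since the pairs force equal weights on $x,y,z$, and these would give the triple the outcome $(4/3,0)$.
\end{example}

We will now show that every failure of \eqref{eq:ra} is of this kind.

\begin{definition}
A set $T\subseteq X$ is \textbf{\emph{dominant}} if $f(A)=f(A\cap T)$ for every $A\in X^*$ that meets $T$. A nonempty set $Y\subseteq X$ is \textbf{\emph{irreducible}} if $f$ on $Y$ has no dominant sets other than $\emptyset$ and $Y$.
\end{definition}

\begin{theorem}\label{thm:main}
For any aggregation rule $f:X^*\to H$, the following are equivalent:
\begin{enumerate}
\item $f$ satisfies the weighted averaging axiom.
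\item There is a weak order $\succcurlyeq$ on $X$ such that
\begin{equation}\label{eq:top}
f(A)=f\big(M(A,\succcurlyeq)\big)\qquad(A\in X^*),
\end{equation}
and each equivalence class $C$ is of one of two types:
\begin{enumerate}
\item $C$ is not flat, and $f$ on $C$ is a weighted average;
\item $f$ maps $C^*$ into a line and, identifying this line with $\R$,
\[\min\{f(A),f(B)\}\le f(A\cup B)\le\max\{f(A),f(B)\}\]
for all disjoint $A,B\in C^*$.
\end{enumerate}
\end{enumerate}
Moreover, the classes can be chosen irreducible. They are then unique, and so is their order, except between one-element classes with the same outcome. On each class of type (a), the weights are unique up to a positive factor.
\end{theorem}

Both representations of \citet{HO} follow. Under strong richness no class is flat. Under the strict axiom, features with different outcomes share a class, so a rich rule has a single class, of type (a).

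Theorem \ref{thm:main} also shows what strong richness should be replaced by. Only flat classes with at least three elements can cause trouble, and they leave a trace on pairs.

\begin{definition}
A three-element set $Z\subseteq X$ is an \textbf{\emph{isolated triple}} if it is flat and not constant, and every $u\in X$ whose outcome is off the line of $Z$ satisfies either
\[f(\{u,z\})=f(u)\ \text{ for all }z\in Z,\quad\text{or}\quad f(\{u,z\})=f(z)\ \text{ for all }z\in Z.\]
The rule $f$ is \textbf{\emph{weakly rich}} if, for every isolated triple $Z$, there is a ranked average $g$ on $Z$ that agrees with $f$ on singletons and pairs and for which $g(Z)$ is the median of the three outcomes.
\end{definition}

Weak richness involves only the values of $f$ on singletons and pairs. It holds whenever there is no isolated triple. This covers strongly rich rules, rich rules satisfying the strict axiom, and all rules for which no three features have collinear outcomes.

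\begin{theorem}\label{thm:weak}
Let $f$ satisfy the weighted averaging axiom. The following are equivalent:
\begin{enumerate}
\item $f$ is weakly rich.
\item Every rule that satisfies the weighted averaging axiom and agrees with $f$ on singletons and pairs is a ranked average.
\end{enumerate}
In particular, a weakly rich rule satisfies the weighted averaging axiom if and only if it is a ranked average.
\end{theorem}

Thus any condition on singletons and pairs that guarantees \eqref{eq:ra} for rules satisfying the axiom implies weak richness for those rules. We will now dispense with richness altogether, by asking one set of coefficients to serve three sets at once.

\begin{definition}
The rule $f$ satisfies the \textbf{\emph{three-way averaging}} axiom if it satisfies the weighted averaging axiom and, for all pairwise disjoint $A_1,A_2,A_3\in X^*$, there are $\lambda_1,\lambda_2,\lambda_3\ge0$ with sum $1$ such that
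\begin{equation}\label{eq:three}
\Big(\sum_{i\in I}\lambda_i\Big)\,f\Big(\bigcup_{i\in I}A_i\Big)=\sum_{i\in I}\lambda_if(A_i)\qquad(\emptyset\ne I\subseteq\{1,2,3\}).
\end{equation}
\end{definition}

When $f(A_1),f(A_2),f(A_3)$ are not collinear, \eqref{eq:three} is a form of Ceva's theorem and already follows from \eqref{eq:wa}. The axiom extends it to degenerate triangles.

\begin{theorem}\label{thm:three}
An aggregation rule is a ranked average if and only if it satisfies the three-way averaging axiom. It is a weighted average if and only if, in addition, it satisfies the strict weighted averaging axiom.
\end{theorem}

The next proposition shows how large type (b) is. It also shows that no test on sets of bounded size can replace the three-way axiom.

\begin{proposition}\label{prop:flat}
Let $H=\R$ and $3\le|X|<\infty$.
\begin{enumerate}
\item There is a nonempty open subset of $\R^{X^*}$ consisting of rules that satisfy the strict axiom and make $X$ irreducible. Some of them are weighted averages on every proper subset of $X$ but are not ranked averages on $X$.
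\item Fix $x_0\in X$, and let $\phi:(X\setminus\{x_0\})^*\to(0,1)$ be nondecreasing under inclusion. Put $f(x_0)=0$, and put $f(S)=1$ and $f(S\cup\{x_0\})=\phi(S)$ for $S\in(X\setminus\{x_0\})^*$. Then $f$ satisfies the weighted averaging axiom and $X$ is irreducible.
\item If $|X|\ge5$, then for some rule as in (2) there is no function $\psi:X\to\R$ such that $f(A)>\frac12$ exactly when $\sum_{x\in A}\psi(x)>0$.
\end{enumerate}
\end{proposition}

By (3), classes of type (b) are not all described by an implicit equation $\sum_{x\in A}w(x,t)(f(x)-t)=0$ whose left side changes sign at $t=f(A)$.

\section{Belief Formation}\label{sec:belief}

In this section $f(A)$ is the belief held after learning the event $A$, and events need not be finite unions of atoms. Let $\E$ be a ring of sets, that is, a family closed under finite unions and differences. Let $\E^*$ consist of its nonempty members. The axioms of Section \ref{sec:model} make sense for any $f:\E^*\to H$.

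\begin{theorem}\label{thm:ring}
A map $f:\E^*\to H$ satisfies the weighted averaging axiom if and only if there is a weak order $\succcurlyeq$ on $\E^*$ with the following properties:
\begin{enumerate}
\item If $A,B$ are disjoint and $A\succcurlyeq B$, then $A\cup B\sim A$. If moreover $A\succ B$, then $f(A\cup B)=f(A)$.
\item For each equivalence class $\cC$, either $f(\cC)$ lies on a line and \eqref{eq:wa} holds for disjoint members of $\cC$, or there is $w:\cC\to\R_{++}$ such that both $w$ and $wf$ are additive on disjoint members of $\cC$.
\end{enumerate}
\end{theorem}

So the events fall into levels of plausibility, and on each level whose beliefs are not collinear the agent follows Bayes' rule with the finitely additive prior $w$.

\begin{definition}
A \textbf{\emph{conditional probability system}} assigns a number $P(A|E)\in[0,1]$ to all $A\in\E$ and $E\in\E^*$ with $A\subseteq E$, so that $P(\cdot|E)$ is finitely additive, $P(E|E)=1$, and $P(A|F)=P(A|E)P(E|F)$ whenever $A\subseteq E\subseteq F$. It \textbf{\emph{rationalizes}} $f$ if, for all disjoint $A,B\in\E^*$,
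\[f(A\cup B)=P(A|A\cup B)f(A)+P(B|A\cup B)f(B).\]
\end{definition}

\begin{proposition}\label{prop:cps}
A map $f:\E^*\to H$ is rationalized by a conditional probability system if and only if it satisfies the three-way averaging axiom.
\end{proposition}

Proposition 3 of \citet{HO} concerns finitely many events and assumes strong richness, which cannot hold when there are only two states of nature. Proposition \ref{prop:cps} applies to any number of events and states.

\section{Average Choice Functions}\label{sec:choice}

Let $X$ be a subset of a normed space. An \emph{average choice function} is a rule with $f(A)\in\operatorname{Conv}(A)$ for every menu $A\in X^*$; in particular $f(x)=x$. Following \citet{HO}, we call $f$ \emph{continuous} if $f(A\cup\{x_n\})\to f(A\cup\{x\})$ whenever $A\subseteq X$ is finite, $x\in X\setminus A$, and $x_n\to x$ in $X$.

Theorem 4 of \citet{HO} states that, on a convex set, a rich continuous rule satisfying the weighted averaging axiom is a weighted average. As stated, this is not correct.

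\begin{example}\label{ex:pole}
Let $X=\R^2$. Put $f(A)=0$ if $0\in A$, and otherwise let $f(A)$ be the average of $A$ with weights $1/\|x\|$. This is a rich ranked average. It is continuous, because the weight of $x_n$ tends to infinity as $x_n\to0$. It is not a weighted average, because $f(\{0,y\})=0$ for all $y$.
\end{example}

Theorem \ref{thm:main} yields the exact statement for average choice: one pole and one zero of the weight must be allowed, and nothing else.

\begin{theorem}\label{thm:cont}
Let $X$ be convex and not contained in a line, and let $f$ be an average choice function on $X$. The following are equivalent:
\begin{enumerate}
\item $f$ is continuous and satisfies the weighted averaging axiom.
\item There is a continuous $w:X\to[0,\infty]$, taking each of the values $0$ and $\infty$ at most once, such that
\[f(A)=\frac{\sum_{x\in A}w(x)\,x}{\sum_{x\in A}w(x)}\qquad(|A|\ge2).\]
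The right side is read as $a$ if $a\in A$ and $w(a)=\infty$.
\end{enumerate}
\end{theorem}

\section{Related Literature}\label{sec:lit}

The closest work is \citet{HO}, whose framework we use and whose Theorems 1 and 2 are contained in our Theorems \ref{thm:main} and \ref{thm:weak}. Their Example 3 already shows that a collinear rule need not be a weighted average. They also show by duality that the axiom corresponds to the extended Pareto property for normalized linear preferences, and \citet{HO2} apply the representation to admissible statistical models.

\citet{BGSS} treat the strict axiom for databases with repeated cases and non-collinear beliefs. \citet{Wang} supplies arguments for cases that induce the same belief. The device of locating an outcome at the intersection of two lines comes from \citet{BGSS} and \citet{HO}, and our Lemmas \ref{lem:rigid} and \ref{lem:triangle} are versions of it. The main new step is the separation of a one-dimensional piece from the rest of the rule, in Lemmas \ref{lem:odds}--\ref{lem:key}. Balancing products of weight ratios around cycles, as in Lemma \ref{lem:pairs}, is a standard idea; it appears as a no-arbitrage condition in \citet{BS}. The identity used for Theorem \ref{thm:three} is a form of the series--parallel inequality for resistors; see \citet{AD}.

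In the theory of beliefs, \citet{Bolker} characterizes quotients of measures on atomless algebras, up to order, by an averaging condition together with a further axiom. \citet{SY} show that strict averaging does not imply Bayesian updating when there are two states. Conditional probability systems go back to \citet{Renyi}. Their equivalence with Luce's axiom without positivity is studied by \citet{CV} and \citet{YB}. In those two papers the conditional probabilities are given, whereas here only the averages are observed and may be affinely dependent.

In choice theory, \citet{KM} show that path independence is incompatible with continuity. \citet{AES} characterize continuous Luce rules by continuity and the strict axiom. Theorem \ref{thm:cont} describes exactly what is added when strictness is dropped.

\section{Appendix}

We call a rule \emph{averaging} if it satisfies the weighted averaging axiom. We write $[p,q]$ for a closed segment and $A-x$ for $A\setminus\{x\}$. The following elementary facts are used throughout.

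An averaging rule maps each set into the convex hull of the outcomes of its elements. It is a weighted average on every constant set, and a ranked average on every set of at most two elements.

Given a weak order and an averaging rule on each class, \eqref{eq:top} defines a rule on $X$, said to be obtained by \emph{stacking}. It is averaging, because for disjoint $A,B$ the set $M(A\cup B,\succcurlyeq)$ is $M(A,\succcurlyeq)$, $M(B,\succcurlyeq)$, or their disjoint union. Stacking ranked averages gives a ranked average.

Pairwise disjoint blocks $A_1,\dots,A_n\in X^*$ carry the \emph{induced} rule $I\mapsto f(\bigcup_{i\in I}A_i)$. If $f$ is averaging, so is the induced rule. If $f$ is a ranked average, so is the induced rule: rank each block by its best elements and give it their total weight.

If $f$ is averaging and $A,B$ are disjoint with $f(A)\ne f(B)$, the coefficient in \eqref{eq:wa} is unique. We define the \emph{odds}
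\[r(A,B)=\frac{\lambda}{1-\lambda}\in[0,\infty],\qquad\text{so that}\quad r(B,A)=\frac1{r(A,B)}.\]
Suppose that the rule induced on three blocks $A,B,Z$ is a ranked average, and that $f(Z)\notin[f(A),f(B)]$. Then $r(A,Z)$ is $\infty$, $w(A)/w(Z)$, or $0$ according as $A$ ranks above, level with, or below $Z$, and similarly for $B$ and $A\cup B$. Hence
\begin{equation}\label{eq:add}
r(A\cup B,Z)=r(A,Z)+r(B,Z).
\end{equation}
If also $f(A)\ne f(B)$, and the two odds on the right are not both $0$ and not both $\infty$, then
\begin{equation}\label{eq:ratio}
r(A,B)=r(A,Z)/r(B,Z).
\end{equation}

\subsection{Proof of Theorem \ref{thm:main}}

We first decompose $X$ into irreducible classes. We then show that every minimal failure of \eqref{eq:ra} is flat, and finally that such a failure forces its whole class to be flat.

\begin{lemma}\label{lem:order}
Every aggregation rule satisfies \eqref{eq:top} for some weak order with irreducible classes. For any weak order satisfying \eqref{eq:top}, each irreducible set lies in a single class.
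\end{lemma}

\begin{proof}
Say that $x$ influences $y$ if $f(A\cup\{x\})\ne f(A)$ for some $A\in X^*$ containing $y$. Adding elements one at a time shows that $T$ is dominant if and only if no element outside $T$ influences an element of $T$. Take as classes the strongly connected components of the influence relation. By Szpilrajn's order extension theorem, we can order them linearly so that $x\succcurlyeq y$ whenever $x$ influences $y$. Each set $\{x:x\succcurlyeq y\}$ is then dominant, which gives \eqref{eq:top}.

If $T$ is dominant in a class $C$, then by \eqref{eq:top} the union of $T$ with all classes above $C$ is dominant in $X$. A dominant set is a union of components, so $T$ is $\emptyset$ or $C$. Thus $C$ is irreducible.

For the last claim, \eqref{eq:top} makes each set $\{x:x\succcurlyeq y\}$ dominant. Its intersection with an irreducible set $Y$ is dominant in $Y$, and so is $\emptyset$ or $Y$.
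\end{proof}

\begin{lemma}\label{lem:rigid}
If two averaging rules agree on all proper subsets of a set $A\in X^*$ that is not flat, they agree on $A$. Consequently, two averaging rules that agree on all flat sets are equal.
\end{lemma}

\begin{proof}
Suppose $f(A)\ne g(A)$. For each $x\in A$, both points lie on $[f(x),f(A-x)]$. So every $f(x)$ lies on the line through $f(A)$ and $g(A)$, and $A$ is flat. The second claim follows by induction on $|A|$.
\end{proof}

\begin{lemma}\label{lem:triangle}
Let $f$ be averaging and let $A_1,A_2,A_3$ be pairwise disjoint. The induced rule is a ranked average if and only if \eqref{eq:three} holds for some $\lambda_i\geq 0$ with sum $1$. This is the case whenever $f(A_1),f(A_2),f(A_3)$ are not collinear.
\end{lemma}

\begin{proof}
For a ranked average, take the normalized weights on the best blocks and zero elsewhere. Conversely, put the blocks with $\lambda_i>0$ in the top class, with weights $\lambda_i$. At most two blocks remain, and the rule on them is a ranked average. Stacking gives the induced rule, by \eqref{eq:three}.

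In the non-collinear case, let the $\lambda_i$ be the barycentric coordinates of $f(A_1\cup A_2\cup A_3)$. This point equals $sf(A_1\cup A_2)+(1-s)f(A_3)$ for some $s$, and $f(A_1\cup A_2)\in[f(A_1),f(A_2)]$. Uniqueness of the coordinates gives $s=\lambda_1+\lambda_2$ and $sf(A_1\cup A_2)=\lambda_1f(A_1)+\lambda_2f(A_2)$. The other two pairs are symmetric.
\end{proof}

For an averaging rule, write $x\to y$ if $f(x)\ne f(y)$ and $r(x,y)>0$. A directed cycle is \emph{balanced} if the product of the odds along it, an element of $(0,\infty]$, equals $1$. For a ranked average every directed cycle stays in one class and is balanced. A \emph{bridge} is a set $\{x_1,x_2,y_1,y_2\}$ of four elements with $f(x_1)=f(x_2)\ne f(y_1)=f(y_2)$.

\begin{lemma}\label{lem:pairs}
\begin{enumerate}
\item[(a)] Two ranked averages that agree on singletons and pairs are equal. The weights of a nonconstant weighted average are unique up to a positive factor.
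\item[(b)] Let $f$ be averaging. If all directed $3$-cycles, and all directed $4$-cycles on bridges, are balanced, then some ranked average agrees with $f$ on singletons and pairs.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Call two elements linked if their outcomes differ. The value on a linked pair reveals how the two are ranked and, if they are tied, the ratio of their weights. Any two elements of a nonconstant set are joined within it by a chain of linked pairs. This proves the uniqueness of weights.

Now fix $A$, and let $M,M'$ be its sets of best elements in the two representations. Suppose $M$ is not constant. Then its elements are also tied in the second order, with proportional weights. Every element of $A\setminus M$ is linked to an element of $M$, and so ranks below $M$ in the second order too. Hence $M'=M$ and the two values at $A$ agree. The same holds if $M'$ is not constant. If both are constant, their outcomes are equal, since otherwise $x\in M$ and $x'\in M'$ would be linked and oppositely ranked.

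(b) Suppose there is an unbalanced directed cycle, and take a shortest one. It has length at least $3$. Suppose two nonconsecutive vertices $x,y$ have different outcomes, say $x\to y$. This arc and the part of the cycle from $y$ to $x$ form a shorter cycle, which is balanced. So $r(x,y)<\infty$ and $y\to x$, and the shorter cycle through this reverse arc is balanced as well. Multiplying the two products shows that the original cycle is balanced, a contradiction.

Thus nonconsecutive vertices have equal outcomes. If the length were at least $5$, the third and fourth vertices would both have the outcome of the first, although they are joined by an arc. So the cycle is a $3$-cycle or a $4$-cycle on a bridge, contrary to the hypothesis. Therefore all directed cycles, and hence all closed directed walks, are balanced.

Order the strongly connected components of $\to$ linearly so that $x\to y$ implies $x\succcurlyeq y$. In each component fix a base point, and let $w(x)$ be the product of the odds along a directed walk from $x$ to it. By balance, $w(x)$ is finite, positive, and independent of the walk. Let $f(x)\ne f(y)$. If $x\sim y$, one of the two arcs is present, and $r(x,y)=w(x)/w(y)$. If $x\succ y$, there is no arc $y\to x$, and $f(\{x,y\})=f(x)$. So $(\succcurlyeq,w)$ represents $f$ on pairs.
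\end{proof}

An \emph{obstruction} is a finite set $K$ such that $f$ is a ranked average on every nonempty proper subset of $K$, but not on $K$.

\begin{lemma}\label{lem:obs}
An averaging rule that is not a ranked average has an obstruction. Every obstruction $K$ is flat, nonconstant, and irreducible, and satisfies one of the following:
\begin{enumerate}
\item[(i)] $|K|=3$;
\item[(ii)] $K$ is a bridge carrying an unbalanced directed $4$-cycle;
\item[(iii)] $|K|\ge4$, and some ranked average $g$ on $K$ agrees with $f$ on all proper subsets of $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
If there is no obstruction, $f$ is a ranked average on every finite set. Lemma \ref{lem:pairs}(b) gives a ranked average on $X$ that agrees with $f$ on singletons and pairs. By Lemma \ref{lem:pairs}(a), it agrees with $f$ on every finite set.

An obstruction $K$ is nonconstant and has at least three elements. If it had a nonempty proper dominant subset $T$, stacking the representations on $T$ and $K\setminus T$ would represent $f$ on $K$. So $K$ is irreducible. If (i) and (ii) fail, Lemma \ref{lem:pairs}(b) applies on $K$, and Lemma \ref{lem:pairs}(a) gives (iii). Finally, $K$ is flat: by Lemma \ref{lem:triangle} in case (i), by definition in case (ii), and by Lemma \ref{lem:rigid} in case (iii).
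\end{proof}

The next three lemmas are the core of the proof. In all of them $f$ is averaging.

\begin{lemma}\label{lem:odds}
Let the outcomes of $Y\subseteq X$ lie on a line $\ell$. Let $Z\in X^*$ be disjoint from $Y$, with $f(Z)\notin\ell$, and put $\mu(A)=r(A,Z)$ for $A\in Y^*$. Then, for disjoint $A,B\in Y^*$:
\begin{enumerate}
\item[(a)] $\mu(A\cup B)\ge\mu(A)$. If $f(A)\ne f(B)$, then $\mu(A\cup B)=\mu(A)+\mu(B)$.
\item[(b)] If $\mu(A)>0=\mu(B)$, or $\mu(A)=\infty>\mu(B)$, then $f(A\cup B)=f(A)$.
\item[(c)] The sets $\{y:\mu(y)>0\}$ and $\{y:\mu(y)=\infty\}$ are dominant in $Y$.
\item[(d)] If $0<\mu(y)<\infty$ for all $y\in Y$, then $f$ on $Y$ is a weighted average.
\end{enumerate}
\end{lemma}

\begin{proof}
If $f(A)\ne f(B)$, Lemma \ref{lem:triangle} applies to $A,B,Z$, and (a), (b) follow from \eqref{eq:add}, \eqref{eq:ratio}. If $f(A)=f(B)=p$, then $f(A\cup B)=p$ and $f(A\cup B\cup Z)\in[f(A\cup Z),p]$. This gives (a) and (b) again.

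For (c), let $T$ be either set and let $A$ meet $T$. Starting from $A\cap T$, add the other elements of $A$ one at a time. By (a) and (b), the outcome never changes.

For (d), we prove by induction on $|A|$ that, if $A$ is a singleton or is nonconstant, then
\[\mu(A)=\sum_{y\in A}\mu(y),\qquad \mu(A)f(A)=\sum_{y\in A}\mu(y)f(y).\]
Let $A$ be nonconstant. Choose two elements whose outcomes are the two extreme ones in $A$. If $A$ has a third element, its outcome differs from at least one of these. So one of the two, say $y$, is such that $A-y$ is a singleton or is nonconstant. By induction $f(A-y)$ is an average with positive weights, and hence differs from the extreme outcome $f(y)$. Now \eqref{eq:add} and \eqref{eq:ratio}, applied to $A-y$, $\{y\}$, and $Z$, give both formulas. On constant sets $f$ equals every weighted average, so (d) follows.
\end{proof}

Let $Z\in X^*$ be disjoint from $C\subseteq X$. We say that $Z$ is \emph{above} $C$ if $f(Z\cup P)=f(Z)$ for all $P\in C^*$, and \emph{below} $C$ if $f(Z\cup P)=f(P)$ for all $P\in C^*$. If $C$ is nonconstant, these alternatives exclude each other.

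\begin{lemma}\label{lem:side}
Let $C$ be irreducible, with outcomes on a line $\ell$, and suppose that $f$ on $C$ is not a weighted average. Then every $Z\in X^*$ that is disjoint from $C$ and has $f(Z)\notin\ell$ is above or below $C$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:odds} with $Y=C$. By (c) and (d), either $\mu(y)=\infty$ for all $y\in C$, or $\mu(y)=0$ for all $y\in C$. In the first case $\mu=\infty$ on $C^*$ by (a), so $Z$ is below $C$.

In the second case we show that $\mu=0$ on $C^*$, which means that $Z$ is above $C$. Suppose not, and take a minimal $P\in C^*$ with $\mu(P)>0$. Then $|P|\ge2$. For every $y\in P$ we have $\mu(P-y)+\mu(y)=0$, so (a) forces $f(P-y)=f(y)$, and then $f(P)=f(y)$. Thus $P$ is constant, with outcome $p$ say.

Let $S\in C^*$ meet $P$. Adding the elements of $S\setminus P$ to $P$ one at a time gives $f(S\cup P)=p$ and $\mu(S\cup P)>0$. Suppose $f(S)\ne p$. Then $P\setminus S$ is a nonempty proper subset of $P$, so it has outcome $p$ and $\mu(P\setminus S)=0$. By (a), $\mu(S)=\mu(S\cup P)>0$. By (b), $f(S\cup P)=f(S)\ne p$, a contradiction.

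Hence $f(S)=p=f(S\cap P)$, and $P$ is dominant in $C$. So $C=P$ is constant, and $f$ on $C$ is a weighted average, contrary to the hypothesis.
\end{proof}

\begin{lemma}\label{lem:key}
If $X$ is irreducible and $f$ is not a weighted average, then $X$ is flat.
\end{lemma}

\begin{proof}
An irreducible ranked average has one class, so $f$ is not a ranked average. Let $K$ be an obstruction, $\ell$ the line containing its outcomes, and $X_\ell=\{x:f(x)\in\ell\}$. Apply Lemma \ref{lem:order} to $f$ on $X_\ell$. The irreducible set $K$ lies in one class $C$. This class is irreducible and nonconstant, and $f$ on $C$ is not a weighted average.

Every $x\notin C$ is above or below $C$. This follows from \eqref{eq:top} if $x\in X_\ell$, and from Lemma \ref{lem:side} otherwise. Let $U$ and $D$ be the sets of elements above and below $C$, so that $U,C,D$ partition $X$.

\smallskip
\noindent\textbf{Step 1:} Every $Q\in D^*$ with $f(Q)\notin\ell$ is below $C$.

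We use induction on $|Q|$, the case $|Q|=1$ being the definition of $D$. Split $Q$ into nonempty sets $Q_1,Q_2$, and take distinct $c_1,c_2\in C$. Either $f(Q_i)\in\ell$ or $Q_i$ is below $C$, and in both cases $f(Q_i\cup\{c_i\})\in\ell$. By the axiom, $f(Q\cup\{c_1,c_2\})\in\ell$. So $Q$ is not above $C$, and by Lemma \ref{lem:side} it is below $C$.

\smallskip
\noindent\textbf{Step 2:} Let $g$ be obtained by stacking the restrictions of $f$ to $U$, $C$, and $D$, in this order. Then $f=g$.

By Lemma \ref{lem:rigid}, it suffices to consider a flat set $A$. If $A\subseteq X_\ell$, then $f(A)=g(A)$ by \eqref{eq:top} on $X_\ell$. So let the outcomes of $A$ lie on a line $m\ne\ell$. Put $P=A\cap C$ and $Z=A\setminus C$; here $Z\neq\emptyset$, as we may assume $A\not\subseteq X_\ell$. If $P\ne\emptyset$, then $f(P)$ is the unique common point of $\ell$ and $m$. In that case either $f(Z)=f(P)$ or $f(Z)\notin\ell$.

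\textbf{Case 1:} $Z\subseteq D$. If $P=\emptyset$, then $g(A)=f(A)$ by definition. Otherwise $g(A)=f(P)$. We also have $f(A)=f(P)$: by the axiom if $f(Z)=f(P)$, and by Step 1 if $f(Z)\notin\ell$.

\textbf{Case 2:} $Z$ meets $U$. Since $C$ is nonconstant, there is $c\in C$ with $f(c)\notin m$. We have $r(x,c)=\infty$ for $x\in Z\cap U$ and $r(x,c)=0$ for $x\in Z\cap D$. Apply Lemma \ref{lem:odds} to the subset $Z$, the line $m$, and the outside set $\{c\}$. It gives
\[f(Z)=f(Z\cap U)=g(A)\qquad\text{and}\qquad r(Z,c)=\infty.\]
It remains to see that $f(A)=f(Z)$. This is clear if $P=\emptyset$ or $f(Z)=f(P)$. Otherwise $f(Z)\notin\ell$. Since $r(Z,c)=\infty$, the set $Z$ is not below $C$. By Lemma \ref{lem:side} it is above $C$, and $f(A)=f(Z)$.

\smallskip
\noindent\textbf{Step 3:} By Step 2, both $U$ and $U\cup C$ are dominant. Since $X$ is irreducible and $C\ne\emptyset$, we get $U=\emptyset$ and $X=C$. So $X$ is flat.
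\end{proof}

\noindent\textbf{Completing the proof.} Statement (2) implies (1) by stacking. Assume (1), and take the weak order of Lemma \ref{lem:order}. A flat class is of type (b). A class that is not flat is of type (a), by Lemma \ref{lem:key} applied to that class.

Given two weak orders with irreducible classes that satisfy \eqref{eq:top}, Lemma \ref{lem:order} puts each class of one inside a class of the other. So the classes coincide. If two classes contain elements $x$ and $y$, respectively, with different outcomes, then $f(\{x,y\})$ determines their order. Otherwise their union is constant, and a constant irreducible set has one element. The weights are unique by Lemma \ref{lem:pairs}(a). \qed

\subsection{Proof of Theorem \ref{thm:weak}}

\subsubsection{Proving that (1) implies (2)}
Weak richness depends only on singletons and pairs, so it suffices to show that $f$ itself is a ranked average. Suppose it has an obstruction $K$, with outcomes on the line $\ell$. Being irreducible, $K$ lies in one class of Theorem \ref{thm:main}. This class cannot be of type (a), so its outcomes lie on $\ell$. Every feature with outcome off $\ell$ therefore ranks strictly above or strictly below all of $K$. Hence every nonconstant triple in $K$ is isolated. We exclude the three cases of Lemma \ref{lem:obs}.

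\smallskip
\noindent\textbf{Step 1:} On every triple $Z\subseteq K$, the rule $f$ is a ranked average and $f(Z)$ is the median. In particular, case (i) is impossible.

This is clear if $Z$ is constant. Otherwise write $Z=\{x,y,z\}$ with $f(y)\in[f(x),f(z)]$. Weak richness provides a ranked average $g$ with $g(Z)=f(y)$. If $y$ is the only best element for $g$, then $f(\{x,y\})=f(\{y,z\})=f(y)$, and
\[f(Z)\in[f(y),f(z)]\cap[f(y),f(x)]=\{f(y)\}.\]
If not, deleting $y$ from $Z$ does not change the value of $g$. Then $f(\{x,z\})=f(y)$, and again $f(Z)=f(y)$. So $f=g$ on $Z$.

\smallskip
\noindent\textbf{Step 2:} $K$ is not a bridge $\{x_1,x_2,y_1,y_2\}$.

Suppose it is. By Step 1 and \eqref{eq:add}, $r(x_1,y_j)+r(x_2,y_j)=\infty$ for each $j$. Likewise $r(y_1,x_i)+r(y_2,x_i)=\infty$ for each $i$. After relabeling, $r(x_1,y_1)=\infty$. This forces in turn $r(y_2,x_1)=\infty$, $r(x_2,y_2)=\infty$, and $r(y_1,x_2)=\infty$. The partition $\{x_1,y_1\},\{x_2,y_2\}$ then gives $f(K)=f(x_1)$. The partition $\{x_1,y_2\},\{x_2,y_1\}$ gives $f(K)=f(y_1)$, a contradiction.

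\smallskip
\noindent\textbf{Step 3:} Case (iii) is impossible.

Let $g$ be as in (iii), and let $M$ be its set of best elements in $K$. By Step 1, $g$ is the median on all triples.

\textbf{Case 1:} $M$ is nonconstant. Let $a,b\in M$ have the two extreme outcomes of $M$. For any other $c\in K$, the point $g(\{a,b,c\})$ lies strictly between $f(a)$ and $f(b)$. Being the median, it equals $f(c)$, and it follows that $f(c)=g(\{a,b\})$. Since $|K|\ge4$, there are two such elements $c,d$. The median of $\{a,c,d\}$ is $f(c)$. But $g$ puts positive weight on $a$, so $g(\{a,c,d\})\ne f(c)$, a contradiction.

\textbf{Case 2:} $M$ is constant, with outcome $p$. Fix $a\in M$. Every triple containing $a$ has median $p$, so at most one element of $K$ has its outcome strictly on each side of $p$. Since $|K|\ge4$, some $b\ne a$ has $f(b)=p$. Also $f(K-b)=g(K-b)=p$. Hence $f(K)=p=g(K)$, and $K$ is not an obstruction.

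\subsubsection{Proving that (2) implies (1)}
By (2), $f$ is a ranked average, with weak order $\succcurlyeq$ say. Let $Z$ be an isolated triple on the line $\ell$. It suffices to show that $f(Z)$ is the median. Put
\[I=\{x\in X: z\succcurlyeq x\succcurlyeq z'\text{ for some }z,z'\in Z\}.\]
Since $Z$ is isolated, all outcomes of $I$ lie on $\ell$, which we identify with $\R$. For $A\in I^*$, consider the interval between the lower and upper medians of the outcomes of $A$, counted with multiplicity. Let $h(A)$ be the point of this interval nearest to $f(A)$. Then $h=f$ on singletons and pairs, and $h(Z)$ is the median.

We check that $h$ is averaging. For $t\in\R$, let
\[N_t(A)=|\{x\in A:f(x)\ge t\}|-|\{x\in A:f(x)<t\}|.\]
Then $h(A)\ge t$ if and only if either $N_t(A)>0$, or $N_t(A)=0$ and $f(A)\ge t$. The function $N_t$ is additive and $f$ is averaging. So both $\{A:h(A)\ge t\}$ and its complement are closed under disjoint unions. As this holds for all $t$, the rule $h$ is averaging.

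Merge the order interval $I$ into a single class, and stack $h$ on $I$ with $f$ on the other classes. The resulting rule is averaging and agrees with $f$ on singletons and pairs. By (2) it is a ranked average, and by Lemma \ref{lem:pairs}(a) it equals $f$. Thus $f(Z)=h(Z)$ is the median. \qed

\subsection{Proof of Theorem \ref{thm:three}}

By Lemma \ref{lem:triangle}, the three-way axiom says that $f$ is averaging and induces a ranked average on any three disjoint blocks. Ranked averages have this property. Conversely, assume the axiom and suppose that $K$ is an obstruction. Case (i) of Lemma \ref{lem:obs} is excluded at once.

In case (iii), partition $K$ into three blocks. The rules $f$ and $g$ induce ranked averages that agree on single blocks and on pairs of blocks. By Lemma \ref{lem:pairs}(a), $f(K)=g(K)$, a contradiction.

In case (ii), label the unbalanced cycle $y_1\to x_1\to y_2\to x_2\to y_1$. The odds in the reverse direction,
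\[a=r(x_1,y_1),\quad b=r(y_2,x_1),\quad c=r(y_1,x_2),\quad d=r(x_2,y_2),\]
are finite, and $abcd\ne1$. Put $P=\{x_1,x_2\}$ and $Q=\{y_1,y_2\}$. The axiom makes \eqref{eq:add} available for any two disjoint parts of one of these sets against a part of the other. For example, $r(P,y_1)=a+1/c$, so $r(y_1,P)=c/(1+ac)$. In this way
\begin{align*}
r(Q,P)&=r(y_1,P)+r(y_2,P)=\frac{c}{1+ac}+\frac{b}{1+bd},\\
r(P,Q)&=r(x_1,Q)+r(x_2,Q)=\frac{a}{1+ab}+\frac{d}{1+cd}.
\end{align*}
These numbers are finite and reciprocal, so their product is $1$. But expanding the product gives
\[1-\frac{(1-abcd)^2}{(1+ab)(1+ac)(1+bd)(1+cd)}<1.\]
Hence there is no obstruction, and $f$ is a ranked average.

A weighted average satisfies the strict axiom. Conversely, if a ranked average satisfies it, any two elements with different outcomes are tied. Then either $X$ is constant or there is a single class, and in both cases $f$ is a weighted average. \qed

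\subsection{Proof of Proposition \ref{prop:flat}}

(1) Choose outcomes that are linearly independent over $\mathbb{Q}$, and let $f(A)$ be their arithmetic mean over $A$. For all disjoint $A,B$ we have $f(A)\ne f(B)$, and $f(A\cup B)$ lies strictly between them. These finitely many strict inequalities persist under small perturbations of $f$. They imply that no dominant set separates two elements. Perturbing only $f(X)$ leaves a weighted average on each proper subset. By Lemma \ref{lem:pairs}(a), the perturbed rule is not a ranked average.

(2) The axiom reduces to $\phi(S)\le\phi(S\cup S')\le1$ for disjoint $S,S'$, with $\phi(\emptyset)=0$. Since $0<f(\{x_0,y\})<1$, no dominant set separates $x_0$ from any $y\neq x_0$.

(3) Let $1,2,3,4$ be distinct elements other than $x_0$. Put $\phi(S)=2/3$ if $S$ contains $\{1,2\}$ or $\{3,4\}$, and $\phi(S)=1/3$ otherwise. The sets $\{x_0,1,2\}$ and $\{x_0,3,4\}$ would force $2\psi(x_0)+\sum_{i=1}^4\psi(i)>0$. The sets $\{x_0,1,3\}$ and $\{x_0,2,4\}$ would force the same sum to be at most $0$. \qed

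\subsection{Proof of Theorem \ref{thm:ring} and Proposition \ref{prop:cps}}

Any finite number of events generate a finite subring of $\E$. Fix an ultrafilter on the set of finite subrings that contains $\{\cS:\cS\supseteq\cS_0\}$ for every finite subring $\cS_0$. The words ``almost all $\cS$'' refer to this ultrafilter. On each finite subring, $f$ is an aggregation rule on the set of atoms.

\subsubsection{Proving Theorem \ref{thm:ring}}
Properties (1) and (2) clearly imply the axiom. Conversely, apply Theorem \ref{thm:main} to the atoms of each $\cS$. Rank each nonempty event of $\cS$ by its best atoms, and call the resulting order $\succcurlyeq_\cS$. If these atoms belong to a class of type (a), let $w_\cS$ of the event be their total weight. Then (1) and (2) hold on $\cS$. Define $A\succcurlyeq B$ if $A\succcurlyeq_\cS B$ for almost all $\cS$. This is a weak order satisfying (1).

Let $\cC$ be a class containing events $E_1,E_2,E_3$ with non-collinear outcomes; for other classes there is nothing to prove. For almost all $\cS$, these three events lie in one class of type (a). Normalize its weights by $w_\cS(E_1)=1$.

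Fix $A\in\cC$, and let $\cS_0$ be generated by $A,E_1,E_2,E_3$. For almost all $\cS$, the orders $\succcurlyeq_\cS$ and $\succcurlyeq$ agree on $\cS_0$. For such $\cS$, the rule on those atoms of $\cS_0$ that belong to $\cC$ is the weighted average with weights $w_\cS$. Each of $A,E_1,E_2,E_3$ has the same outcome and weight as the union of its atoms in $\cC$. So this weighted average is nonconstant, and Lemma \ref{lem:pairs}(a) and the normalization determine its weights independently of $\cS$.

Thus $w_\cS(A)$ takes one value $w(A)\in\R_{++}$ for almost all $\cS$. The additivity of $w$ and $wf$ follows from that of $w_\cS$ and $w_\cS f$. \qed

\subsubsection{Proving Proposition \ref{prop:cps}}
If $P$ rationalizes $f$, then \eqref{eq:wa} holds, and the chain rule gives \eqref{eq:three} with $\lambda_i=P(A_i|A_1\cup A_2\cup A_3)$.

Conversely, by Theorem \ref{thm:three}, $f$ is a ranked average on the atoms of each $\cS$. Let $P_\cS(A|E)$ be the proportion of the weight of the best atoms of $E$ that lies in $A$. This is a conditional probability system that rationalizes $f$ on $\cS$. Let $P(A|E)$ be the limit of $P_\cS(A|E)$ along the ultrafilter. Each required identity is a closed condition on finitely many of these numbers, so it holds for $P$. \qed

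\subsection{Proof of Theorem \ref{thm:cont}}

Assume (2). Then $f$ is a ranked average, with the pole of $w$ on top and its zero at the bottom when they exist. To check continuity, let $A\neq\emptyset$ and $x_n\to x\notin A$. If $A$ contains the pole, the outcome does not vary. If $x$ is the pole, then $w(x_n)\to\infty$ and $f(A\cup\{x_n\})\to x$. Otherwise the weights on $A\cup\{x\}$ are finite and have positive sum, so the formula is continuous at $x$.

Now assume (1).

\smallskip
\noindent\textbf{Step 1:} If $T$ is dominant, then $T$ or $X\setminus T$ has at most one element.

Let $F$ be the boundary of $T$ relative to $X$. Suppose $x,x'\in F$ are distinct. Take $s_n\in T\setminus\{x'\}$ with $s_n\to x$, and $t_k\in X\setminus T$ with $t_k\to x'$. We have $f(\{s_n,t_k\})=s_n$. Letting $k\to\infty$ and then $n\to\infty$ gives $f(\{x,x'\})=x$. By symmetry $f(\{x,x'\})=x'$, a contradiction. So $|F|\le1$.

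A convex set not contained in a line stays path connected when one point is removed, since a segment through that point can be replaced by two segments through a point off its line. The set $T\setminus F$ is both open and closed in $X\setminus F$. Hence $T\subseteq F$ or $X\setminus T\subseteq F$.

\smallskip
\noindent\textbf{Step 2:} Take the weak order of Theorem \ref{thm:main}. If $x\succ y$, apply Step 1 to $\{u:u\succcurlyeq x\}$. It shows that $x$ is the unique best element of $X$ or $y$ is the unique worst element. Delete the unique best element $a$ and the unique worst element $b$, when they exist. The remaining set $X_0$ is a single class. It is not flat, so $f$ on $X_0$ is a weighted average, with weights $w$. Setting $w(a)=\infty$ and $w(b)=0$ gives the formula in (2).

\smallskip
\noindent\textbf{Step 3:} Given $x\in X$, choose $y\in X_0\setminus\{x\}$. For all $u\ne y$,
\[w(u)=w(y)\,\frac{\|f(\{u,y\})-y\|}{\|f(\{u,y\})-u\|}.\]
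The numerator and denominator are continuous in $u$ and have sum $\|u-y\|>0$. Hence $w:X\to[0,\infty]$ is continuous at $x$. \qed

\end{document}
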